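\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tree}{Tree}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the embedding problem for one-sided shift spaces. By lifting codes to relations between Krieger covers, we characterize when a map on finitely many periodic orbits extends to a code between sofic shifts which is injective on preimage trees. This gives necessary and sufficient conditions, and a decision procedure, for embedding a sofic shift of zero entropy into an arbitrary sofic shift.

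In positive entropy we show that the corresponding analogue of Krieger's embedding theorem is false. We construct mixing shifts of finite type $\X$ and $\Y$ for which there is no obstruction from entropy, from periodic points and their preimage trees, or from any proper power of the shift, although $\X$ does not embed into $\Y$.
\end{abstract}

\title{Preimage trees, covers and embeddings of one-sided shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In~\cite{Kr82}, Krieger determined the proper subsystems of a two-sided mixing shift of finite type. A subshift is conjugate to one of them exactly when it has smaller entropy than the target and no more points of any given least period. The theorem has since been extended to classes of sofic targets~\cite{Kr25,MMW} and to higher dimensions~\cite{Mey}. These results concern invertible shifts.

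For one-sided shifts of finite type, conjugacy is decided by the amalgamation procedure of Williams~\cite{Wi}, but embeddings are poorly understood. An embedding must map the preimages of each point injectively, so it is constrained by whole trees of iterated preimages; see~\cite{BFK} for the one-sided theory. The search for a one-sided counterpart of Krieger's theorem is the \emph{embedding problem} in Boyle's list~\cite[Section 20]{Bo08}.

The natural candidate replaces periodic points by periodic points together with their trees. Let $\Tree_n(\X)$ be the set of points of $\X$ which eventually land on a periodic orbit of length at most $n$, and call a code \emph{preinjective} if it is injective on the preimages of every point. We consider a strong form of the condition, in which the trees must be embedded by codes defined on the whole space:
\begin{quote}
(K) For every $n$ there is a preinjective code $\X\to\Y$ which is injective on $\Tree_n(\X)$.
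\end{quote}
This is necessary for an embedding. Moreover, if $\X$ is of finite type and a single code works for all $n$, then that code is an embedding (Lemma~\ref{lem:periodic}). So do (K) and the inequality $h(\X)<h(\Y)$ suffice? We answer this question.

\begin{theorem*}[Theorems~\ref{thm:zero} and~\ref{thm:counter}, Corollary~\ref{cor:small}]
Let $\X$ and $\Y$ be one-sided sofic shifts with $h(\X)=0$. Then $\X$ embeds into $\Y$ if and only if an explicit finite form of \textup{(K)} holds, and this is decidable.

On the other hand, there are mixing one-sided shifts of finite type $\X$ and $\Y$ with $h(\X)<h(\Y)$ such that \textup{(K)} holds and $(\X,\sigma^n)$ embeds into $(\Y,\sigma^n)$ for every $n\geq2$, but $\X$ does not embed into $\Y$. Among irreducible shifts of finite type, \textup{(K)} is insufficient even when $h(\X)$ is arbitrarily small and $h(\Y)$ is arbitrarily large.
\end{theorem*}

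This is not a complete solution of Boyle's problem. We do not determine whether embeddability is decidable in positive entropy, and the targets in our counterexamples are not full shifts.

The positive results use Krieger's cover by predecessor sets~\cite{Kr84}. Conjugacies lift to these covers, cf.~\cite{Kr84} and~\cite[Lemma 4.1]{BC}. We lift a preinjective code to a locally constant \emph{relation} between the covers. There are only finitely many such relations, however long the window of the code may be. To recover a code from them we use markers, as in Boyle's extension lemma~\cite{Bo83}. The closest earlier results are the decidability of the existence of two-sided sections, due to Salo and T\"orm\"a~\cite{ST}, and the work of van Gool, Marti and Sweering on homomorphisms from de Bruijn graphs (see~\cite{vGM} for that problem), which also combines a condition on cycles with a condition on subsets. Here the images of all preimages of a point must be chosen together. The counterexample rests on Hedlund's theorem that the one-sided $2$-shift has only two automorphisms~\cite{He}.

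Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:basic} introduces the finite data attached to a pair of sofic shifts. In Section~\ref{sec:pre} we characterize the existence of preinjective codes with prescribed values on periodic orbits (Theorem~\ref{thm:pre}). Sections~\ref{sec:zero} and~\ref{sec:pos} treat embeddings in zero and positive entropy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symbolic dynamics}
Let $\N=\{0,1,2,\ldots\}$, and let $\A^*$ be the set of words over a finite alphabet $\A$. The empty word is $\varepsilon$. A nonempty word is \emph{primitive} if it is not a power of a shorter word. A \emph{one-sided shift space} is a nonempty closed set $\X\subseteq\A^\N$ with $\sigma(\X)\subseteq\X$, where $\sigma(x)_i=x_{i+1}$. Its entropy is $h(\X)$. It is of \emph{finite type} if it is defined by finitely many forbidden words. It is \emph{sofic} if it consists of the labels of the infinite paths in a finite labeled graph. In decision problems, sofic shifts are given by such graphs. We refer to~\cite{LM} for background.

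A \emph{code} $\varphi\colon\X\to\Y\subseteq\B^\N$ is a continuous map which commutes with $\sigma$. Equivalently, $\varphi(x)_i=\Phi(x_{[i,i+n]})$ for some $n$ and some map $\Phi\colon\A^{n+1}\to\B$. An \emph{embedding} is an injective code. A code is \emph{preinjective} if $\varphi(ax)\neq\varphi(bx)$ whenever $a,b$ are distinct letters with $ax,bx\in\X$. By induction on $k$, a preinjective code satisfies
\begin{equation}\label{eq:pre}
\varphi(x)=\varphi(x')\text{ and }\sigma^k(x)=\sigma^k(x')\implies x=x'.
\end{equation}
Let $\Per_n(\X)$ be the set of periodic points of least period at most $n$, let $\Per(\X)=\bigcup_n\Per_n(\X)$, and put
\[
\Tree_n(\X)=\{x\in\X\mid\sigma^k(x)\in\Per_n(\X)\text{ for some }k\in\N\}.
\]

\begin{lemma}\label{lem:periodic}
Let $\varphi\colon\X\to\Y$ be a preinjective code.
\begin{enumerate}
\item[(i)] If $\varphi$ is injective on $\Per_n(\X)$, then it is injective on $\Tree_n(\X)$.
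\item[(ii)] If $\X$ is of finite type and $\varphi$ is injective on $\Per(\X)$, then $\varphi$ is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $x,x'\in\Tree_n(\X)$ have the same image. For large $k$, the points $\sigma^k(x)$ and $\sigma^k(x')$ lie in $\Per_n(\X)$ and have the same image. They are therefore equal, and~\eqref{eq:pre} applies.

(ii): Choose $k$ such that both $\X$ and $\varphi$ are defined by words of length $k+1$. Suppose that $x\neq x'$ and $\varphi(x)=\varphi(x')$. By~\eqref{eq:pre}, there are infinitely many indices at which $x$ and $x'$ differ. Among them choose $i<j$ with $x_{[i,i+k)}=x_{[j,j+k)}$ and $x'_{[i,i+k)}=x'_{[j,j+k)}$. The periodic points $(x_{[i,j)})^\infty$ and $(x'_{[i,j)})^\infty$ begin with $x_{[i,j+k)}$ and $x'_{[i,j+k)}$, respectively. Hence they are distinct points of $\X$ with the same image, a contradiction.
\end{proof}

\subsection{Markers}
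Krieger's marker lemma~\cite[Lemma 10.1.8]{LM} provides, for each $N$, a clopen set $F_0\subseteq\A^\Z$ with two properties. The sets $\sigma^i(F_0)$ for $0\leq i<N$ are disjoint, and if $\sigma^i(x)\notin F_0$ for all $|i|<N$, then $x_{[-N,N]}$ has a period less than $N$. We need a one-sided version.

\begin{lemma}\label{lem:marker}
For $N\geq2$ there are a clopen set $F\subseteq\A^\N$ and $D\in\N$ such that
\begin{enumerate}
\item[(i)] if $x\in F$, then $\sigma^i(x)\notin F$ for $0<i<N$;
\item[(ii)] if $\sigma^i(x)\notin F$ for $0\leq i\leq2N$, then $x_{[D,D+2N]}$ has a period less than $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $D$ such that membership of $F_0$ depends only on the coordinates in $[-D,D]$. Let $x\in F$ if $\sigma^D(\tilde x)\in F_0$ for one, and hence every, two-sided extension $\tilde x$ of $x$. Then (i) is immediate, and (ii) is the second property of $F_0$ applied to $\sigma^{D+N}(\tilde x)$.
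\end{proof}

By the theorem of Fine and Wilf~\cite{FW}, two sequences of periods $p$ and $q$ are equal if their first $p+q$ letters agree. A word of length $2N$ with a period less than $N$ therefore begins exactly one periodic point of least period less than $N$.

\section{Basic constructions}\label{sec:basic}

In this section and the next, $\X\subseteq\A^\N$ and $\Y\subseteq\B^\N$ are sofic.

\subsection{The cover}
The \emph{predecessor set} of $x\in\X$ is $P_\X(x)=\{\mu\in\A^*\mid\mu x\in\X\}$. Let $\PP_\X$ be the collection of these sets. For $P\in\PP_\X$ and $\mu\in P$, put $P/\mu=\{\nu\mid\nu\mu\in P\}$, so that
\[
P_\X(x)/\mu=P_\X(\mu x).
\]
The set $\PP_\X$ with these transitions is the left Krieger cover of $\X$.

The cover is finite and computable. Indeed, fix a labeled graph presenting $\X$. For a finite or infinite word $w$, let $V(w)$ be the set of vertices at which a path labeled $w$ starts. Then $P_\X(x)$ is the regular language of labels of paths which end in $V(x)$, and $V(x)=V(x_{[0,n)})$ for large $n$. Each finite word induces a relation on the vertices, and there are finitely many such relations. A nonempty set has the form $V(x)$ exactly when it equals $V(\mu)$ for some $\mu$ such that $\mu$ and $\mu\nu$ induce the same relation for some $\nu\neq\varepsilon$; in this case we can take $x=\mu\nu^\infty$. This can be checked in the finite monoid of relations, and equality of regular languages is decidable.

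\subsection{States and moves}

\begin{definition}\label{def:move}
A \emph{state} is a possibly empty subset $s\subseteq\PP_\X\times\PP_\Y$. A \emph{move} $m$ at $s$ consists of a map $\beta_m\colon\A\to\B$ and a state $m(a)$ for each $a\in\A$, such that for every $(P,Q)\in s$:
\begin{enumerate}
\item[(a)] $\beta_m$ maps $P\cap\A$ injectively into $Q\cap\B$;
\item[(b)] $(P/a,\,Q/\beta_m(a))\in m(a)$ for every $a\in P\cap\A$.
\end{enumerate}
If $S$ is a set of states, then an \emph{$S$-move} is a move $m$ at a state in $S$ with $m(a)\in S$ for all $a\in\A$.
\end{definition}

Fix a set $S$ of states. Words are read from right to left, which is the direction of taking preimages. A \emph{chain from $s$ to $t$ over} $\mu=\mu_0\cdots\mu_{k-1}$ consists of states $t=t_0,t_1,\ldots,t_k=s$ in $S$ and $S$-moves $m_i$ at $t_{i+1}$ with $m_i(\mu_i)=t_i$. Its \emph{output} is the word
\[
\beta_{m_0}(\mu_0)\cdots\beta_{m_{k-1}}(\mu_{k-1}).
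\]

\begin{lemma}\label{lem:chain}
Suppose there is a chain from $s$ to $t$ over $\mu$ with output $\nu$. If $(P,Q)\in s$ and $\mu\in P$, then $\nu\in Q$ and $(P/\mu,Q/\nu)\in t$.
\end{lemma}

\begin{proof}
This is clear for $\mu=\varepsilon$. Write $\mu=a\mu'$ and $\nu=b\nu'$. Then $\mu'\in P$, so by induction $\nu'\in Q$ and $(P/\mu',Q/\nu')\in t_1$. Since $a\in P/\mu'$, Definition~\ref{def:move} gives $b\in Q/\nu'$ and $(P/\mu,Q/\nu)\in t_0$.
\end{proof}

\subsection{The two conditions}
A nonempty set $T\subseteq S$ is \emph{$0$-mergeable} if it is a singleton. It is \emph{$(k+1)$-mergeable} if we can choose an $S$-move $m_t$ at each $t\in T$ such that $\{m_t(a)\mid t\in T\}$ is $k$-mergeable for every $a\in\A$. By induction, every nonempty subset of a $k$-mergeable set is $k$-mergeable.

\begin{definition}\label{def:conditions}
The set $S$ satisfies the \emph{tree condition} if it is $k$-mergeable for some $k\geq1$ and every $P\in\PP_\X$ is the first entry of a pair in some state of $S$.

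Let $Z\subseteq\X$ be a finite, possibly empty, union of periodic orbits, and let $\psi\colon Z\to\Y$ commute with $\sigma$. The set $S$ satisfies the \emph{periodic condition} for $\psi$ at a primitive word $\alpha\in\A^*$ if there is $t\in S$ such that
\begin{enumerate}
\item[(a)] there is a chain from $t$ to $t$ over $\alpha$, whose output is $\psi(\alpha^\infty)_{[0,|\alpha|)}$ in case $\alpha^\infty\in Z$;
\item[(b)] for every $s\in S$ there is a chain from $s$ to $t$ over some power of $\alpha$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:bound}
If $S$ is $k$-mergeable for some $k\geq1$, then there is an $S$-move at every $s\in S$, and $S$ is $N$-mergeable for every $N\geq2^{|S|}$.
\end{lemma}

\begin{proof}
The first claim holds by definition. Let $\mathcal W_j$ be the family of $j$-mergeable subsets of $S$. The first claim gives $\mathcal W_0\subseteq\mathcal W_1$, and by induction $\mathcal W_j\subseteq\mathcal W_{j+1}$ for all $j$. Since $\mathcal W_j$ determines $\mathcal W_{j+1}$, the sequence is constant as soon as two consecutive terms agree. It is therefore constant for $j\geq2^{|S|}$.
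\end{proof}

\section{Preinjective codes}\label{sec:pre}

Fix $Z$ and $\psi$ as in Definition~\ref{def:conditions}. In this section we determine when $\psi$ extends to a preinjective code (Theorem~\ref{thm:pre}). We first pass from codes to the covers.

\begin{lemma}[Lifting lemma]\label{lem:lift}
If $\psi$ extends to a preinjective code $\varphi\colon\X\to\Y$, then some set of states satisfies the tree condition and the periodic condition for $\psi$ at every primitive word.
\end{lemma}

\begin{proof}
Let $\varphi$ be given by $\Phi\colon\A^{n+1}\to\B$ with $n\geq1$. We use $\Phi$ to extend $\varphi$ to a code $\A^\N\to\B^\N$. For $x\in\A^\N$ put
\[
s(x)=\bigl\{\bigl(P_\X(x'),P_\Y(\varphi(x'))\bigr)\bigm| x'\in\X,\ x'_{[0,n)}=x_{[0,n)}\bigr\},
\]
and let $S=\{s(x)\mid x\in\A^\N\}$. Every $P\in\PP_\X$ occurs in some state of $S$.

Define $m_x$ by $\beta_{m_x}(a)=\Phi(ax_{[0,n)})$ and $m_x(a)=s(ax)$. If $x'\in\X$ begins with $x_{[0,n)}$ and $ax'\in\X$, then $\varphi(ax')=\beta_{m_x}(a)\varphi(x')$, and $ax'$ and $ax$ have the same first $n$ letters. As $\varphi$ is preinjective on $\X$, it follows that $m_x$ is an $S$-move at $s(x)$.

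For $|\mu|\leq n$, let $T_\mu=\{s(\mu x)\mid x\in\A^\N\}$. We claim that $T_\mu$ is $(n-|\mu|)$-mergeable. If $|\mu|=n$, it is a singleton. If $|\mu|<n$, write each $t\in T_\mu$ as $s(\mu x_t)$ and choose the move $m_{\mu x_t}$. The states $m_{\mu x_t}(a)$ all lie in $T_{a\mu}$, so the claim follows by downward induction on $|\mu|$. Thus $S=T_\varepsilon$ is $n$-mergeable.

The moves $m_x$ provide a chain from $s(x)$ to $s(\mu x)$ over $\mu$ with output $\varphi(\mu x)_{[0,|\mu|)}$, for every $x\in\A^\N$ and $\mu\in\A^*$. Given a primitive word $\alpha$, let $t=s(\alpha^\infty)$. Taking $x=\alpha^\infty$ and $\mu=\alpha$ proves (a) of Definition~\ref{def:conditions}. Taking $\mu=\alpha^n$ proves (b), since $s(\alpha^nx)=t$ for all $x$.
\end{proof}

For the converse, we choose moves in such a way that the initial state is forgotten after a bounded time. A \emph{rule} assigns to each $x\in\A^\N$ and $s\in S$ an $S$-move $m_{x,s}$ at $s$ which is locally constant in $x$. A rule defines maps $S\to S$ by
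\[
U_x(s)=m_{\sigma(x),s}(x_0),\qquad
U^{(n)}_x=U_x\circ U_{\sigma(x)}\circ\cdots\circ U_{\sigma^{n-1}(x)}.
\]
By construction, there is a chain from $s$ to $U_x^{(n)}(s)$ over $x_{[0,n)}$.

\begin{theorem}\label{thm:pre}
Let $\X$ and $\Y$ be one-sided sofic shifts, let $Z\subseteq\X$ be a finite union of periodic orbits, and let $\psi\colon Z\to\Y$ commute with $\sigma$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\psi$ extends to a preinjective code $\X\to\Y$;
\item[(ii)] some set $S$ of states satisfies the tree condition and the periodic condition for $\psi$ at every primitive word;
\item[(iii)] some set $S$ of states satisfies the tree condition and the periodic condition for $\psi$ at every primitive word of length less than $2^{|S|}+|Z|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\implies$(ii) is Lemma~\ref{lem:lift}, and (ii)$\implies$(iii) is trivial.

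(iii)$\implies$(i): Put $N=2^{|S|}+|Z|$ and take $F$ and $D$ from Lemma~\ref{lem:marker}. By Lemma~\ref{lem:bound}, the set $S$ is $N$-mergeable, and we may fix a \emph{default} $S$-move at each state of $S$.

\emph{Step 1: merging moves.}
We define $(N-|\mu|)$-mergeable sets $S_\mu$ for $|\mu|\leq N$, starting with $S_\varepsilon=S$. If $|\mu|<N$, choose $S$-moves $g_{\mu,s}$ at the states $s\in S_\mu$ which witness that $S_\mu$ is $(N-|\mu|)$-mergeable, and put
\[
S_{a\mu}=\{g_{\mu,s}(a)\mid s\in S_\mu\}.
\]
For $s\in S\setminus S_\mu$, let $g_{\mu,s}$ be the default move. Note that $S_\mu$ is a singleton when $|\mu|=N$.

\emph{Step 2: periodic moves.}
Let $O\subseteq\A^\N$ be a periodic orbit with $|O|<N$, and choose a primitive word $\alpha$ with $\alpha^\infty\in O$. Form a graph on $S\times O$ with an edge
\[
(s,\sigma(z))\longrightarrow(m(z_0),z)
\]
for each $z\in O$ and each $S$-move $m$ at $s$. The chain in part (a) of the periodic condition gives a cycle $\Gamma_O$ which meets each set $S\times\{z\}$ exactly once. Every vertex has a path to $\Gamma_O$: use default moves until the second coordinate is $\alpha^\infty$, and then use part (b).

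We select one outgoing edge at each vertex. On $\Gamma_O$ we select the edge of the cycle. Elsewhere we select the first edge of a shortest path to $\Gamma_O$. Let $p_{z,s}$ be the move belonging to the edge selected at $(s,z)$. Any path of $K:=N|S|$ selected edges ends on $\Gamma_O$, so its final state is determined by its final point of $O$.

\emph{Step 3: the rule.}
Define $m_{x,s}$ by the first of the following cases which applies.
\begin{enumerate}
\item[(1)] If $\sigma^j(x)\in F$ for some $0\leq j<N$, put $m_{x,s}=g_{x_{[0,j)},s}$. The index $j$ is unique by Lemma~\ref{lem:marker}(i).
\item[(2)] If $x_{[0,2N)}$ has a period less than $N$, let $z$ be the unique point of least period less than $N$ which begins with this word, and put $m_{x,s}=p_{z,s}$.
\item[(3)] Otherwise, let $m_{x,s}$ be the default move.
\end{enumerate}
This is locally constant in $x$. Put $n=3N+D+K$. We claim that $U_x^{(n)}$ is constant for every $x\in\A^\N$. It suffices to find consecutive factors in its definition whose composition is constant.

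Suppose first that $\sigma^i(x)\in F$ for some $N\leq i\leq n$. Then case (1) applies at $\sigma^{i-j}(x)$ with index $j$, for $0\leq j<N$. Hence $U^{(N)}_{\sigma^{i-N}(x)}$ maps $S$ into the singleton $S_{x_{[i-N,i)}}$.

Suppose next that $\sigma^i(x)\notin F$ for all $N\leq i\leq n$. Let $N+D\leq i\leq N+D+K$. Lemma~\ref{lem:marker}(ii), applied to $\sigma^{i-D}(x)$, shows that $x_{[i,i+2N]}$ has a period less than $N$. Let $z^{(i)}$ be the point of least period less than $N$ which begins with this word. Case (1) does not apply at $\sigma^i(x)$, so case (2) applies with the point $z^{(i)}$. For consecutive indices in this range, $\sigma(z^{(i)})$ and $z^{(i+1)}$ have the same first $2N$ letters, so they are equal. Thus $U^{(K)}_{\sigma^{N+D}(x)}$ follows $K$ selected edges in one of the graphs of Step 2, and it is constant. This proves the claim.

\emph{Step 4: the code.}
Let $c(x)$ be the value of $U_x^{(n)}$. Then $c$ is locally constant. Since
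\[
U^{(n)}_x\circ U_{\sigma^n(x)}=U_x^{(n+1)}=U_x\circ U^{(n)}_{\sigma(x)},
\]
we have $c(x)=U_x(c(\sigma(x)))$. Write $\beta_x$ for the letter map of the move $m_{x,c(x)}$, and define a code $\varphi\colon\X\to\B^\N$ by
\[
\varphi(x)_i=\beta_{\sigma^{i+1}(x)}(x_i).
\]

Let $x\in\X$. By the tree condition, some $s\in S$ contains a pair with first entry $P_\X(\sigma^n(x))$. There is a chain from $s$ to $U_x^{(n)}(s)=c(x)$ over $x_{[0,n)}$. Lemma~\ref{lem:chain} therefore shows that
\begin{equation}\label{eq:pair}
(P_\X(x),Q)\in c(x)\quad\text{for some }Q\in\PP_\Y.
\end{equation}
For each $k$, there is a chain from $c(\sigma^k(x))$ to $c(x)$ over $x_{[0,k)}$ with output $\varphi(x)_{[0,k)}$. By~\eqref{eq:pair} for $\sigma^k(x)$ and Lemma~\ref{lem:chain}, this output begins a point of $\Y$. Since $\Y$ is closed, $\varphi(x)\in\Y$. Moreover,~\eqref{eq:pair} shows that $\beta_x$ is injective on $P_\X(x)\cap\A$, so $\varphi$ is preinjective.

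Finally, let $O\subseteq Z$ be an orbit and let $\alpha$ be the word chosen for it in Step 2. As $|O|<N$, the orbit does not meet $F$, so case (2) applies at all of its points. The selected edges preserve $\Gamma_O$, and hence $(c(z),z)$ lies on $\Gamma_O$ for each $z\in O$. It follows that $\varphi(\alpha^\infty)_{[0,|\alpha|)}$ is the output of the chain defining $\Gamma_O$. Thus $\varphi(\alpha^\infty)=\psi(\alpha^\infty)$, and $\varphi$ extends $\psi$.
\end{proof}

There are finitely many states and moves, and they can be listed. Mergeability is decided by Lemma~\ref{lem:bound}, and the periodic condition at a given word is a question about paths in a finite graph. Condition (iii) can therefore be checked.

\begin{corollary}\label{cor:decide}
Given one-sided sofic shifts $\X$ and $\Y$ and a map $\psi$ as above, it is decidable whether $\psi$ extends to a preinjective code. In particular, the existence of a preinjective code $\X\to\Y$ is decidable.
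\end{corollary}

\section{Embeddings in zero entropy}\label{sec:zero}

We can now solve the embedding problem for sofic sources of zero entropy. The target need not be irreducible or of finite type.

\begin{theorem}\label{thm:zero}
Let $\X$ and $\Y$ be one-sided sofic shifts with $h(\X)=0$. Then $\Per(\X)$ is finite, and the following are equivalent:
\begin{enumerate}
\item[(i)] $\X$ embeds into $\Y$;
\item[(ii)] condition \textup{(K)} holds;
\item[(iii)] there are an injection $\psi\colon\Per(\X)\to\Y$ commuting with $\sigma$ and a set $S$ of states which satisfies the tree condition and the periodic condition for $\psi$ at every primitive word of length less than $2^{|S|}+|\Per(\X)|$.
\end{enumerate}
It is decidable whether these conditions hold.
\end{theorem}

\begin{proof}
By the subset construction, we can compute a graph without sinks which presents $\X$ and in which the edges leaving any vertex have distinct labels. Let $n$ be its number of vertices. Each word labels at most $n$ paths, so the number of paths grows subexponentially with their length. Every strongly connected component containing an edge is therefore a single cycle, and every infinite path ends in one of these cycles. Thus $\Per(\X)=\Per_n(\X)$ and $\X=\Tree_n(\X)$.

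The implication (i)$\implies$(ii) is clear.

(ii)$\implies$(iii): Take the code which (K) provides for this $n$, let $\psi$ be its restriction to $\Per(\X)$, and apply Theorem~\ref{thm:pre}.

(iii)$\implies$(i): By Theorem~\ref{thm:pre}, $\psi$ extends to a preinjective code. This code is injective on $\Tree_n(\X)=\X$ by Lemma~\ref{lem:periodic}(i).

Every candidate for $\psi$ is a map between the finite computable sets $\Per_n(\X)$ and $\Per_n(\Y)$. The last statement now follows from Corollary~\ref{cor:decide}.
\end{proof}

\section{Embeddings in positive entropy}\label{sec:pos}

In this section we show that (K) does not suffice in positive entropy (Theorem~\ref{thm:counter}). Counting preimages can force an embedding to map a given subsystem into a given copy of the $2$-shift, and the $2$-shift is rigid.

\subsection{Rigidity of the $2$-shift}
The next lemma is due to Hedlund~\cite{He}; see also~\cite{BFK,BCO}. We include a short proof.

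\begin{lemma}\label{lem:hedlund}
An injective code $\varphi\colon\{0,1\}^\N\to\{0,1\}^\N$ is either the identity or the map which exchanges $0$ and $1$ in every coordinate.
\end{lemma}

\begin{proof}
We add letters modulo $2$. By injectivity, there is a continuous function $f\colon\{0,1\}^\N\to\{0,1\}$ with
\[
\varphi(ax)=(a+f(x))\,\varphi(x).
\]
For each $x$ and $k$, the map $\mu\mapsto\varphi(\mu x)_{[0,k)}$ is therefore a bijection of $\{0,1\}^k$. So $\varphi$ has dense image and is a homeomorphism. Put $g=f\circ\varphi^{-1}$. We must show that $f$ is constant.

Suppose not. Let $r,s\geq1$ be minimal such that $f$ depends only on the first $r$ letters and $g$ only on the first $s$ letters. There are points $x,x'$ with $x_{[0,r-1)}=x'_{[0,r-1)}$ and $f(x)\neq f(x')$. For these points,
\begin{equation}\label{eq:forget}
f(\mu x)=f(\mu x')\quad\text{for every nonempty word }\mu.
\end{equation}
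There is also a word $\lambda$ of length $s-1$ such that $g$ takes different values on points beginning with $\lambda0$ and with $\lambda1$. Choose $\mu$ of length $s$ such that $\varphi(\mu x)$ begins with $\lambda0$. By~\eqref{eq:forget}, the point $\varphi(\mu x')$ begins with $\lambda$, and its next letter is $1$ because $f(x)\neq f(x')$. Hence
\[
f(\mu x)=g(\varphi(\mu x))\neq g(\varphi(\mu x'))=f(\mu x'),
\]
which contradicts~\eqref{eq:forget}.
\end{proof}

\subsection{The example}
Fix $q\geq1$ and new letters $*_1,\ldots,*_q$, which we call \emph{stars}. Write $*=*_1$. Let $a\mapsto\bar a$ exchange $0$ and $1$ and fix the stars; we call this \emph{flipping} the letter. Put
\[
u=01001,\qquad\bar u=10110.
\]
We define $\X\subseteq\{0,1,*\}^\N$ and $\Y\subseteq\{0,1,*_1,\ldots,*_q\}^\N$ by three rules:
\begin{itemize}
\item in both spaces, the only letter which may immediately precede a star is $0$;
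\item in $\X$, every star is immediately followed by $u$;
\item in $\Y$, no star is immediately followed by $u$ or by $\bar u$.
\end{itemize}
Both are shifts of finite type which contain $\{0,1\}^\N$.

\begin{lemma}\label{lem:no}
The shift $\X$ does not embed into $\Y$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is an embedding. Then $\varphi(x)$ has at least as many preimages under the shift as $x$. Every $x\in\{0,1\}^\N$ has at least two preimages in $\X$, while a point of $\Y$ which begins with a star has only one. Thus $\varphi(x)_0\in\{0,1\}$ for all such $x$, and so $\varphi$ maps $\{0,1\}^\N$ into itself. By Lemma~\ref{lem:hedlund}, the point $\varphi(u0^\infty)$ begins with $u$ or $\bar u$. It therefore has exactly two preimages in $\Y$. But $u0^\infty$ has three preimages in $\X$.
\end{proof}

We will construct maps from $\X$ to $\Y$ using the following observation. Let $y$ be obtained from $x\in\X$ by flipping the letters in some set of positions. Then $y\in\Y$ provided that
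\begin{enumerate}
\item[(F1)] no position immediately before a star is flipped;
\item[(F2)] among the five positions following any star, at least one is flipped and at least one is not.
\end{enumerate}

\begin{lemma}\label{lem:K}
The pair $(\X,\Y)$ satisfies \textup{(K)}.
\end{lemma}

\begin{proof}
We begin with a standard marker involution of $\{0,1,*\}^\Z$. Call a position $i$ \emph{active} in $x$ if $x_{i-1}=1$ and $x_{i+1}x_{i+2}=01$, and let $\theta$ flip all active positions. If $i$ is active, then $i+1$ and $i+2$ are not, so active positions are at distance at least $3$ in any sequence. Hence a position which is active in $x$ remains active in $\theta(x)$. Conversely, let $i$ be active in $\theta(x)$. Then $i-1$, $i+1$ and $i+2$ are not active in $\theta(x)$, and hence not in $x$. These three letters are thus unchanged by $\theta$, and $i$ is active in $x$. It follows that $\theta^2$ is the identity.

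Fix $n$, and extend each periodic point to a two-sided periodic sequence. Since $\Per_n(\X)$ is finite, there is a clopen set $E_0\subseteq\X$ of points beginning with $01$ such that
\[
z\in E_0\iff z_0z_1=01\text{ and }z_{-2}=1,\qquad\text{for }z\in\Per_n(\X).
\]
Put
\[
E_1=\{z\in\X\mid z_{[0,4)}=1001,\ \sigma^2(z)\notin E_0\}.
\]
Let $\varphi(x)$ be obtained from $x$ by flipping each position $i$ with $\sigma^{i+1}(x)\in E_0\cup E_1$. This defines a code. It is preinjective, because the decision to flip $x_i$ depends only on $\sigma^{i+1}(x)$.

No point of $E_0\cup E_1$ begins with a star, so (F1) holds. Suppose that $x_{[i,i+5)}=01001$. Position $i+1$ is not flipped, since $\sigma^{i+2}(x)$ begins with $00$. If $\sigma^{i+3}(x)\in E_0$, then position $i+2$ is flipped. Otherwise $\sigma^{i+1}(x)\in E_1$, and position $i$ is flipped. So (F2) holds, and $\varphi(\X)\subseteq\Y$.

If $z\in\Per_n(\X)$ begins with $1001$, then $\sigma^2(z)\in E_0$. Thus $E_1$ does not meet $\Per_n(\X)$, and $\varphi$ agrees with $\theta$ on $\Per_n(\X)$. It is therefore injective on $\Per_n(\X)$, and on $\Tree_n(\X)$ by Lemma~\ref{lem:periodic}(i).
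\end{proof}

\begin{lemma}\label{lem:product}
If $\CC$ is a one-sided shift space without fixed points, then there is an embedding $\X\times\CC\to\Y\times\CC$ which preserves the second coordinate.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:marker} with $N=2$ to the alphabet of $\CC$. Since $\CC$ has no fixed points, its constant words have bounded length. By Lemma~\ref{lem:marker}(ii), the function
\[
d(c)=\min\{i\in\N\mid\sigma^i(c)\in F\}
\]
is therefore bounded on $\CC$, and it is continuous. The numbers $d(c)$ and $d(\sigma(c))$ have different parity unless $c\in F$. As $c$ and $\sigma(c)$ are never both in $F$, three consecutive values of $d$ along an orbit never have the same parity.

Send $(x,c)$ to $(y,c)$, where $y$ is obtained from $x$ by flipping each position $i$ for which $d(\sigma^i(c))$ is odd and $x_{i+1}\neq*$. Then (F1) holds. None of the first three positions after a star in $x$ is followed by a star, so (F2) holds as well. The map is a code. It is injective, since the flipped positions are determined by $c$ and by the positions of the stars, which are the same in $x$ and $y$.
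\end{proof}

\begin{theorem}\label{thm:counter}
The one-sided shifts of finite type $\X$ and $\Y$ have the following properties:
\begin{enumerate}
\item[(i)] both are mixing, $h(\X)<h(\Y)$, and $h(\Y)\geq\frac12\log q$;
\item[(ii)] the two-sided shift associated to $\X$ embeds into the one associated to $\Y$;
\item[(iii)] condition \textup{(K)} holds;
\item[(iv)] $\X\times\CC$ embeds into $\Y\times\CC$ for every one-sided shift space $\CC$ without fixed points;
\item[(v)] $(\X,\sigma^n)$ embeds into $(\Y,\sigma^n)$ for every $n\geq2$.
\end{enumerate}
However, $\X$ does not embed into $\Y$.
\end{theorem}

\begin{proof}
(ii): The two-sided shifts are defined by the same rules as $\X$ and $\Y$. Replace every occurrence of $*01001$ by $*11001$. This satisfies (F1) and (F2), and it is undone by the opposite replacement.

(i): In both spaces, $0x$ is a point whenever $x$ is. Any admissible word can be prolonged by binary letters until its last star is followed by five letters. We may then append any positive number of zeros, followed by an arbitrary point of the space. So both shifts are mixing, and they have the same languages as their two-sided versions. The image of the embedding in (ii) omits the word $*00000$. A proper subshift of an irreducible shift of finite type has smaller entropy~\cite[Corollary 4.4.9]{LM}, so $h(\X)<h(\Y)$. The lower bound holds because $\Y$ contains every sequence $*_{j_0}0*_{j_1}0\cdots$.

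Properties (iii) and (iv) are Lemmas~\ref{lem:K} and~\ref{lem:product}. For (v), apply Lemma~\ref{lem:product} to a periodic orbit $\CC$ of length $n$, and restrict the embedding to $\X\times\{c\}$ for some $c\in\CC$. The final statement is Lemma~\ref{lem:no}.
\end{proof}

The hypothesis of zero entropy in Theorem~\ref{thm:zero} cannot be replaced by any positive bound.

\begin{corollary}\label{cor:small}
For every $\delta>0$ there are irreducible one-sided shifts of finite type $\X'$ and $\Y'$ with $h(\X')<\delta$ and $h(\Y')>1/\delta$ such that \textup{(K)} holds but $\X'$ does not embed into $\Y'$.
\end{corollary}

\begin{proof}
For $p\geq2$, let $w$ be a word consisting of $p-1$ distinct new letters, and write $\hat x=x_0wx_1w\cdots$. Let $\X'$ consist of the points $\hat x$ with $x\in\X$ and their shifts, and define $\Y'$ in the same way. These are irreducible shifts of finite type with entropies $h(\X)/p$ and $h(\Y)/p$. The entropy bounds hold if we choose first $p$ and then $q$ large enough.

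A code $\varphi\colon\X\to\Y$ induces the code $\sigma^j(\hat x)\mapsto\sigma^j(\widehat{\varphi(x)})$. It is preinjective if $\varphi$ is, and it is injective on $\Per_{np}(\X')$ if $\varphi$ is injective on $\Per_n(\X)$. So (K) follows from Lemmas~\ref{lem:K} and~\ref{lem:periodic}(i).

Suppose that $\varphi'\colon\X'\to\Y'$ is an embedding. For $x\in\X$, the point $w0w\hat x$ has at least two preimages. A point of $\Y'$ with at least two preimages begins with $w$. Applying $\sigma^{2p-1}$, we see that $\varphi'(\hat x)=\hat y$ for a unique $y\in\Y$. The map $x\mapsto y$ is then an embedding of $\X$ into $\Y$, contradicting Lemma~\ref{lem:no}.
\end{proof}

\begin{remark}
Suppose that the source is of finite type and the target is sofic. By Lemma~\ref{lem:periodic}(ii), an embedding exists exactly when one preinjective code is injective on $\Per_n$ for all $n$. For each fixed $n$, the existence of a preinjective code which is injective on $\Per_n$ is decidable by Corollary~\ref{cor:decide}. Theorem~\ref{thm:counter} shows that all of these tests can succeed when there is no embedding. We do not know whether the embedding problem for one-sided shifts of finite type is decidable.
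\end{remark}

\begin{thebibliography}{99}

\bibitem{BCO} C.~Bleak, P.~J.~Cameron and F.~Olukoya, \emph{Automorphisms of shift spaces and the Higman--Thompson groups: the one-sided case}, arXiv:2004.08478.

\bibitem{Bo83} M.~Boyle, \emph{Lower entropy factors of sofic systems}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 541--557.

\bibitem{Bo08} M.~Boyle, \emph{Open problems in symbolic dynamics}, Geometric and probabilistic structures in dynamics, Contemp. Math. \textbf{469}, Amer. Math. Soc., 2008, 69--118.

\bibitem{BFK} M.~Boyle, J.~Franks and B.~Kitchens, \emph{Automorphisms of one-sided subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 421--449.

\bibitem{BC} K.~A.~Brix and T.~M.~Carlsen, \emph{$\mathrm{C}^*$-algebras, groupoids and covers of shift spaces}, Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020), 134--185.

\bibitem{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

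\bibitem{vGM} S.~van Gool and J.~Marti, \emph{Modal unification step by step}, International Workshop on Unification (UNIF), 2023.

\bibitem{He} G.~A.~Hedlund, \emph{Endomorphisms and automorphisms of the shift dynamical system}, Math. Systems Theory \textbf{3} (1969), 320--375.

\bibitem{Kr82} W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 195--202.

\bibitem{Kr84} W.~Krieger, \emph{On sofic systems I}, Israel J. Math. \textbf{48} (1984), 305--330.

\bibitem{Kr25} W.~Krieger, \emph{On the subsystems of certain sofic shifts}, arXiv:2507.02717.

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem{MMW} B.~Marcus, T.~Meyerovitch and C.~Wu, \emph{A Krieger embedding theorem for near Markov sofic shifts}, arXiv:2606.25475.

\bibitem{Mey} T.~Meyerovitch, \emph{An embedding theorem for multidimensional subshifts}, arXiv:2312.05650.

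\bibitem{ST} V.~Salo and I.~T\"orm\"a, \emph{Category theory of symbolic dynamics}, Theoret. Comput. Sci. \textbf{567} (2015), 21--45.

\bibitem{Wi} R.~F.~Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. (2) \textbf{98} (1973), 120--153; errata, \textbf{99} (1974), 380--381.

\end{thebibliography}

\end{document}
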